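\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper, total={6in, 9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\Hn}{\mathcal{H}^n}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\HD}{\mathsf{HD}}
\newcommand{\LD}{\mathsf{LD}}
\newcommand{\BC}{\mathsf{BC}}
\newcommand{\UB}{\mathsf{UB}}
\newcommand{\BB}{\mathsf{BB}}
\newcommand{\Turn}{\mathsf{Turn}}
\newcommand{\Stop}{\mathsf{Stop}}
\newcommand{\Tree}{\mathsf{Tree}}
\newcommand{\Top}{\mathsf{Top}}
\newcommand{\Good}{\mathsf{Good}}
\newcommand{\Next}{\mathsf{Next}}
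\newcommand{\High}{\mathsf{High}}
\newcommand{\Tr}{\mathsf{Tr}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Cones characterize boundedness of SIOs]{Cones characterize the boundedness of singular integral operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mu$ be a compactly supported measure on $\R^d$ with polynomial growth of degree $n$. We give a necessary and sufficient condition, in terms of cones, for the $L^2(\mu)$-boundedness of all singular integral operators with smooth odd kernels. The condition involves the Wolff potential of $\mu$, restricted to the scales at which a cone carries a definite fraction of the mass or has to be rotated. As consequences, we characterize analytic capacity, Lipschitz harmonic capacity and uniform rectifiability by cones. The last result answers a question of D\k{a}browski.
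\end{abstract}
\maketitle

\section{Introduction}
Fix integers $0<n<d$. For $V\in G(d,d-n)$ let $\pi_V$ and $\pi_V^\perp$ be the orthogonal projections onto $V$ and $V^\perp$, and put $d(V,V')=\|\pi_V-\pi_{V'}\|_{op}\le 1$. For $x\in\R^d$, $\alpha\in(0,1)$ and $r>0$ consider the cone
\[
K(x,V,\alpha,r)=\{y\in B(x,r)\ :\ |\pi_V^\perp(y-x)|<\alpha|y-x|\}.
\]
Throughout, $\mu$ is a compactly supported Radon measure on $\R^d$ with polynomial growth:
\begin{equation}\label{eq:growth}
\Theta_\mu(x,r):=\frac{\mu(B(x,r))}{r^n}\le C_1\qquad\text{for all } x\in\R^d,\ r>0.
\end{equation}

Two classical hypotheses make odd singular integrals bounded on $L^2(\mu)$. One is that the cones in some fixed direction are empty, so that $\mu$ lives on a Lipschitz graph. The other is that the Wolff potential $\sum_j\Theta_\mu(x,2^{-j})^2$ is bounded. Extending work of Chang and Tolsa \cite{CT}, D\k{a}browski \cite{Dab} found a common generalization. It suffices that the conical energy
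\begin{equation}\label{eq:old}
\int_0^R\bigg(\frac{\mu(K(x,V,\alpha,r))}{r^n}\bigg)^2\,\frac{dr}{r}
\end{equation}
be bounded on a big piece of every ball of radius $R$, with $V$ depending on the ball. He also showed that this is not necessary, even for Ahlfors-David regular sets. He asked whether, for such sets, a characterization appears when $V$ may change with the scale, possibly with some control of its oscillation.

We show that it does, for all measures satisfying \eqref{eq:growth}, in every dimension and codimension. Moreover, the size of the conical densities turns out not to matter: one only needs to know at which scales they exceed a fixed fraction of the density.

\subsection{Boundedness of SIOs}
A \emph{direction field} is a sequence $\V=(V_j)_{j\in\Z}$ of Borel maps $V_j:\R^d\to G(d,d-n)$. Given $\V$ and $\alpha$, write
\[
K_j(x)=K(x,V_j(x),\alpha,2^{-j}),\qquad \omega_j(x)=d(V_j(x),V_{j+1}(x)).
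\]
\begin{definition}
Let $1\le p<\infty$, $\ve\in(0,1)$ and $0<R\le\infty$. The \emph{conical energy} and the \emph{conical Wolff potential} of $\mu$ along $\V$ are
\begin{align*}
\E_{\mu,p}(x,\V,\alpha,R)&=\sum_{2^{-j}\le R}\Big[\big(2^{jn}\mu(K_j(x))\big)^p+\Theta_\mu(x,2^{-j})^p\,\omega_j(x)\Big],\\
\Nc_{\mu,p}(x,\V,\alpha,\ve,R)&=\sum_{2^{-j}\le R}\Theta_\mu(x,2^{-j})^p\Big[\one_{\{\mu(K_j(x))>\ve\mu(B(x,2^{-j}))\}}+\omega_j(x)\Big].
\end{align*}
We call a function $F(x,R)$ \emph{Carleson} if there is $M$ such that $\int_BF(x,r(B))\,d\mu(x)\le M\mu(2B)$ for all balls $B$.
\end{definition}
Clearly $\Nc_{\mu,p}\le\ve^{-p}\E_{\mu,p}$. For a constant field, $\E_{\mu,2}$ is a dyadic version of \eqref{eq:old}.

Let $\mathcal K^n$ be the class of odd $C^2$ kernels $k$ on $\R^d\setminus\{0\}$ with $|\nabla^ik(x)|\le C_k|x|^{-n-i}$ for $i=0,1,2$. The associated singular integral operator (SIO) $T_\mu$ is \emph{bounded} if the truncations $f\mapsto\int_{|x-y|>t}k(y-x)f(y)\,d\mu(y)$ are bounded on $L^2(\mu)$, uniformly in $t>0$. Below, $\ve_0(\alpha)>0$ is a constant that depends only on $n$, $d$ and $\alpha$.

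\begin{theorem}\label{thm:SIO}
Suppose that $\mu$ satisfies \eqref{eq:growth}. The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $T_\mu$ is bounded for every $k\in\mathcal K^n$.
\item For every $\alpha\in(0,1)$ there is a direction field $\V$ such that $\E_{\mu,2}(x,\V,\alpha,R)$ is Carleson.
\item For some $\alpha\in(0,1)$ and some $\V$, the function $\Nc_{\mu,2}(x,\V,\alpha,\ve_0(\alpha),R)$ is Carleson.
\item There is $\alpha\in(0,1)$ such that for every $b>1$ one can find $c,M>0$ with the following property. Each ball $B$ centered on $\supp\mu$, with $r(B)<\diam(\supp\mu)$ and $\mu(2B)\le b\mu(B)$, contains a Borel set $G$ with $\mu(G)\ge c\mu(B)$ on which $\E_{\mu,2}(x,\V_B,\alpha,r(B))\le M$ for some field $\V_B$.
\end{enumerate}
If $d=n+1$, they are also equivalent to the boundedness of the Riesz transform, whose kernel is $x/|x|^{n+1}$.
\end{theorem}
\begin{remark}
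The criterion of \cite{Dab} is the implication (iv)$\Rightarrow$(i) for constant fields. Condition (iii) is a quantitative relative of Federer's criterion for rectifiability \cite{Fed}, which also compares the mass of a cone with a small multiple of the density.
\end{remark}

\subsection{Capacities}
Let $\gamma$ denote analytic capacity in $\mathbb C$, and $\kappa$ Lipschitz harmonic capacity in $\R^{n+1}$. They vanish exactly on the compact sets removable for bounded analytic functions and for Lipschitz harmonic functions, respectively. Painlev\'e's problem asks for a geometric description of $\gamma$. It was solved by Tolsa \cite{Tol03} using Menger curvature. We obtain a description that involves only densities and cones.

\begin{cor}\label{cor:cap}
Fix $\alpha\in(0,1)$ and $0<\ve\le\ve_0(\alpha)$. For every compact $E\subset\R^{n+1}$,
\[
\kappa(E)\approx_{\alpha,\ve}\sup\mu(E),
\]
where the supremum runs over the measures on $E$ which satisfy \eqref{eq:growth} with $C_1=1$ and admit a field $\V$ with
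\[
\int\Nc_{\mu,2}(x,\V,\alpha,\ve,\infty)\,d\mu(x)\le\mu(E).
\]
In the plane the same holds for $\gamma(E)$. There, with $\alpha=1/2$, one may require that each $V_j(x)$ be one of the two coordinate axes.
\end{cor}
Counting every scale gives the lower bound for $\gamma$ by Wolff's potential \cite{Mat}. The corollary says that this bound becomes two-sided once we omit the scales at which the measure nearly avoids a horizontal or vertical cone, and pay for each change of cone.

\subsection{Uniform rectifiability}
A compact set $E$ is \emph{$n$-ADR} if $\Hn(E\cap B(x,r))\approx r^n$ for $x\in E$ and $0<r<\diam E$. For uniform rectifiability and the big pieces of Lipschitz graphs property (BPLG) we refer to \cite{DS91,DS93}.

\begin{cor}\label{cor:UR}
Let $E$ be $n$-ADR, $\mu=\Hn|_E$, $1\le p<\infty$ and $\alpha\in(0,1)$. Then $E$ is uniformly rectifiable if and only if $\E_{\mu,p}(x,\V,\alpha,R)$ is Carleson for some field $\V$. The same is true with $\Nc_{\mu,p}(x,\V,\alpha,\ve_0(\alpha),R)$ in place of $\E_{\mu,p}$.
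\end{cor}
This answers the uniform rectifiability part of the question that closes \cite[\S1.2]{Dab}.
\begin{remark}
The field has to vary: by \cite{Dab}, constant fields lead to BPLG, which is strictly stronger than uniform rectifiability. On the other hand, the term $\omega_j$ cannot be dropped from $\Nc_{\mu,p}$. Suppose $E$ satisfies the weak geometric lemma, and take $V_j(x)$ orthogonal to a best approximating plane for $E\cap B(x,2^{-j})$. Then the indicator vanishes whenever the approximation is good enough, so its sum is Carleson. But such sets need not be uniformly rectifiable \cite[\S20]{DS91}.
\end{remark}

\subsection{Cones and $\beta$ numbers}
The results above come from one comparison. Set
\begin{gather*}
\beta_\mu(x,r)^2=\inf_L\frac1{r^{n}}\int_{B(x,r)}\frac{\dist(y,L)^2}{r^2}\,d\mu(y),\\
\W_{\mu,p}(x,R)=\int_0^R\beta_\mu(x,r)^2\,\Theta_\mu(x,r)^{p-1}\,\frac{dr}r,
\end{gather*}
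where $L$ ranges over affine $n$-planes. Thus $\W_{\mu,1}$ is Jones' square function and $\W_{\mu,2}$ is the Jones-Wolff potential.

\begin{theorem}\label{thm:main}
Let $\mu$ satisfy \eqref{eq:growth}, and let $1\le p<\infty$, $\alpha\in(0,1)$.
\begin{enumerate}[label=(\alph*)]
\item For every field $\V$ and every ball $B$,
\[
\int_B\W_{\mu,p}(x,r(B))\,d\mu\lesssim C_1^p\mu(2B)+\int_{2B}\Nc_{\mu,p}(x,\V,\alpha,\ve_0(\alpha),r(B))\,d\mu.
\]
\item There is a field $\V$ such that for every ball $B$,
\[
\int_B\E_{\mu,p}(x,\V,\alpha,r(B))\,d\mu\lesssim C_1^p\mu(2B)+\int_{2B}\W_{\mu,p}(x,r(B))\,d\mu.
\]
This remains true if $\omega_j(x)$ is replaced by $\one_{\{V_j(x)\ne V_{j+1}(x)\}}$.
\end{enumerate}
The implicit constants depend only on $n,d,p,\alpha$.
\end{theorem}
The links between $\W_{\mu,2}$, singular integrals and capacities are due to Azzam and Tolsa \cite{AT}, Girela-Sarri\'on \cite{GS}, Jaye, Nazarov and Tolsa \cite{JNT}, and D\k{a}browski and Tolsa \cite{DT}. We use them as they stand; our contribution is the passage between $\beta$ numbers and cones.

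The stopping time scheme follows \cite{Tol05,AT,CT,Dab}. In particular, controlling low density cubes by means of cones is an idea from \cite{CT,Dab}, and unbalanced cubes are treated in the spirit of \cite{AT}. The estimate for turning planes adapts an argument from \cite{DS91,Leg}, with a recursive construction in the style of \cite{DaTo}.

\subsection{Cones and projections}
Conical energies were introduced with Vitushkin's conjecture in mind. Its remaining open half states that compact sets of positive Favard length have positive analytic capacity; see \cite{Dab24,CDD} for its current status. We do not prove this. Corollary \ref{cor:cap} shows only that it is equivalent to a statement about cones. We cannot even answer the following special case.
\begin{question}
Suppose that a planar measure has absolutely continuous projections in a set of directions of positive measure. Does its support carry a non-zero measure as in Corollary \ref{cor:cap}?
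\end{question}

\subsection{Organization of the article}
Section \ref{sec:prelim} recalls the David-Mattila lattice. In Section \ref{sec:ML} we reduce Theorem \ref{thm:main} to a main lemma about cubes. Sections \ref{sec:top} and \ref{sec:LD} contain the tools common to its two parts, which are proved in Sections \ref{sec:a} and \ref{sec:b}. Theorem \ref{thm:SIO} and the corollaries are deduced in Section \ref{sec:appl}.

\section{Preliminaries}\label{sec:prelim}
\subsection{Additional notation}
Balls are open. The notation $X\lesssim Y$ means $X\le CY$, where $C$ may depend on $n,d,p,\alpha$ and on parameters that have already been fixed. For affine $n$-planes, $\angle(L,L')$ is the operator norm of the difference of the orthogonal projections onto the parallel linear subspaces.

In the proof of Theorem \ref{thm:main} we may multiply $\mu$ by a constant and rescale by a power of $2$. So, until Section \ref{sec:appl}, we assume that $C_1=1$ and $\diam(\supp\mu)<1$.

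\subsection{David-Mattila lattice}
We use the cubes of \cite[Theorem 3.2]{DM}, with dimensional constants $C_0>1$ and $A_0>5000C_0$; see also \cite[\S2.2]{Dab}. They form nested Borel partitions $\D_k$, $k\ge0$, of $\supp\mu$. Each $Q\in\D_k$ has a center $x_Q\in Q$ and a ball $B(Q)=B(x_Q,r(Q))$ such that
\[
A_0^{-k}\le r(Q)\le C_0A_0^{-k},\qquad B(Q)\cap\supp\mu\subset Q\subset B_Q:=28B(Q),
\]
and the balls $5B(Q)$, $Q\in\D_k$, are disjoint. A cube is \emph{doubling} if $\mu(100B(Q))\le C_0\mu(B(Q))$. By our normalization, $\D_0$ consists of one doubling cube $R_0$.

Cubes remember their generation, so $Q\subsetneq P$ means that $Q$ is a proper descendant of $P$. The parent of $Q$ is $Q^+$. For $Q\in\D_k$ put
\[
J(Q)=k,\quad \ell(Q)=\ell_k=56C_0A_0^{-k},\quad \rho(Q)=28A_0^{-k},\quad \theta(Q)=\frac{\mu(2B_Q)}{\ell(Q)^n}\lesssim1 .
\]
Then $\diam Q\le\ell(Q)$, and
\begin{equation}\label{eq:balls}
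B(x,\rho(Q))\subset2B_Q\subset B(x_Q,\ell(Q))\subset B(x,2\ell(Q))\qquad\text{for }x\in Q.
\end{equation}
Also $2B_Q\subset2B_{Q^+}$, $\ell(Q)\le\rho(Q^+)/1000$, and $\rho(Q)=c_1\ell(Q^+)$, where $c_1=(2C_0A_0)^{-1}$. Any fixed dilates of the balls $B(Q)$, $Q\in\D_k$, have bounded overlap.

We need the following consequence of \cite[Lemma 2.4]{AT}. If $Q\subsetneq P$ and no cube strictly between them is doubling, then
\begin{equation}\label{eq:drop}
\theta(Q)\lesssim\frac{\ell(Q)}{\ell(P)}\cdot\frac{\mu(100B(P))}{\ell(P)^n}.
\end{equation}
The last factor is always $\lesssim1$, and it is $\approx\theta(P)$ if $P$ is doubling.

\section{Main lemma}\label{sec:ML}
Put $\beta(Q)^2=\ell(Q)^{-n-2}\inf_L\int_{2B_Q}\dist(y,L)^2\,d\mu(y)$, so that $\beta(Q)^2\le\theta(Q)$.

\begin{lemma}[main lemma]\label{lem:main}
There are $\ve_0>0$ and $\Lambda>1$, depending only on $n,d,\alpha$, such that the following holds.
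\begin{enumerate}[label=(\alph*)]
\item For every field $\V$ and every cube $S$,
\[
\sum_{Q\subset S}\beta(Q)^2\theta(Q)^{p-1}\mu(Q)\lesssim\mu(S)+\int_S\Nc_{\mu,p}(x,\V,\alpha,\ve_0,\rho(S))\,d\mu.
\]
\item There is a field $\V$ such that for every cube $S$,
\[
\int_S\E_{\mu,p}(x,\V,\alpha,\rho(S))\,d\mu\lesssim\mu(S)+\int_{2B_S}\W_{\mu,p}(x,4\Lambda\ell(S))\,d\mu,
\]
even with $\one_{\{V_j\ne V_{j+1}\}}$ in place of $\omega_j$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main} using Lemma \ref{lem:main}]
Let $k\ge0$ be minimal with $4\Lambda\ell_k\le r(B)$. The scales between $28A_0^{-k}$ and $r(B)$ contribute $\lesssim1$ to $\W_{\mu,p}$ and $\E_{\mu,p}$ at every point. If $k>0$, this is because their ratio is bounded. If $k=0$, it is because $\Theta_\mu(x,r)\le r^{-n}$.

The cubes $S\in\D_k$ that meet $B$ satisfy $2B_S\subset2B$. Summing Lemma \ref{lem:main}(b) over them gives (b). For (a), note that by \eqref{eq:balls}
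\[
\beta_\mu(x,r)^2\Theta_\mu(x,r)^{p-1}\lesssim\beta(Q)^2\theta(Q)^{p-1}\quad\text{if } x\in Q,\ \rho(Q)/A_0<r\le\rho(Q),
\]
and sum Lemma \ref{lem:main}(a).
\end{proof}

\subsection*{Parameters}
The high density constant is $A=16$. In each part of the proof the low density constant $\tau$ is fixed first, and depends only on $n,d,\alpha$. In Section \ref{sec:a} we take $\eta=1/2$, and choose $\ve_0$ and $\sigma$ after $\tau$. In Section \ref{sec:b} the order is $\tau,\Lambda,\eta,\zeta$. In Sections \ref{sec:top} and \ref{sec:LD} the constants do not depend on $\tau$ or $\eta$, unless indicated.

\section{Top cubes and packing estimate}\label{sec:top}
Let $R$ be a doubling cube and $\tau,\eta\in(0,1/2]$. We consider the following stopping conditions on cubes $Q\subset R$:
\begin{itemize}
\item[$(\HD)$] $Q$ is doubling and $\theta(Q)>A\theta(R)$;
\item[$(\LD)$] $\theta(Q)<\tau\theta(R)$.
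\end{itemize}
Further conditions will be appended in Sections \ref{sec:a} and \ref{sec:b}. Let $\Stop(R)$ consist of the maximal cubes $Q\subset R$ that satisfy some stopping condition. Each of them is assigned to the first condition it satisfies, which gives disjoint families $\HD(R),\LD(R),\dots$ The additional conditions may hold for $R$ itself. We define:
\begin{itemize}
\item $\Tree(R)$, the cubes in $R$ that are not contained in any cube of $\Stop(R)$;
\item $\Good(R)=R\setminus\bigcup_{Q\in\Stop(R)}Q$;
\item $\Next(R)$, the maximal doubling cubes $P$ that lie in some $Q\in\Stop(R)$ and satisfy $\theta(P)>A\theta(R)$ or $\ell(P)\le\eta\ell(Q)$;
\item $\High(R)$, the union of the cubes $P\in\Next(R)$ with $\theta(P)>A\theta(R)$;
\item $\Tr(R)$, the cubes in $R$ that are not contained in any cube of $\Next(R)$.
\end{itemize}
Note that $R\notin\Next(R)$. The cubes of $\HD(R)$ are contained in $\High(R)$, and all other cubes of $\Stop(R)\cup\Tree(R)$ belong to $\Tr(R)$.

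\begin{lemma}\label{lem:basic}
Write $\theta=\theta(R)$. Then:
\begin{enumerate}[label=(\roman*)]
\item $\mu(R)\approx\mu(2B_R)=\theta\ell(R)^n$.
\item If $x\in Q\in\Tr(R)$, then $\theta(Q)\lesssim\theta$, and $\mu(B(x,s)\cap2B_R)\lesssim\theta s^n$ for $s\ge\rho(Q)$.
\item If $x\in Q\in\Tree(R)$ and $2\ell(Q)\le s\le2\ell(R)$, then $\mu(B(x,s))\gtrsim\tau\theta s^n$.
\item For $x\in R$ we have $\sum_{Q\in\Tr(R)\setminus\Tree(R),\,Q\ni x}\theta(Q)^p\lesssim_\eta\theta^p$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) holds because $R$ is doubling. Every doubling $Q\in\Tr(R)$ has $\theta(Q)\le A\theta$. For the other cubes of $\Tr(R)$, apply \eqref{eq:drop} with the smallest doubling ancestor. This gives $\theta(Q)\lesssim\theta$.

The remaining bound in (ii) follows from (i) if $s>\rho(R)$. Otherwise it follows from \eqref{eq:balls}, applied to the smallest $P\supset Q$ with $\rho(P)\ge s$. For (iii), apply \eqref{eq:balls} to the largest $P\supset Q$ with $2\ell(P)\le s$.

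The cubes in (iv) lie in a single $S\in\Stop(R)$. Boundedly many of them, depending on $\eta$, have $\ell(Q)>\eta\ell(S)$. The others are not doubling, so by \eqref{eq:drop} their densities decay geometrically.
\end{proof}

For a doubling cube $R_*$, let $\Top(R_*)$ be the smallest family that contains $R_*$ and contains $\Next(R)$ along with each of its members $R$. The families $\Tr(R)$, $R\in\Top(R_*)$, partition the cubes contained in $R_*$.

\begin{lemma}\label{lem:pack}
Suppose that for all $R\in\Top(R_*)$ and some numbers $e(R)\ge0$,
\begin{equation}\label{eq:hyp}
\mu(R)\le8\mu(\High(R))+8\mu(\Good(R))+\theta(R)^{-p}e(R).
\end{equation}
Then
\[
\sum_{R\in\Top(R_*)}\theta(R)^p\mu(R)\lesssim\mu(R_*)+\sum_{R\in\Top(R_*)}e(R).
\]
\end{lemma}
\begin{proof}
Let $\Sigma_m$ be the part of the left hand side coming from cubes reached from $R_*$ in at most $m$ steps. Since $\theta(R)\lesssim1$, it is finite, and $\Sigma_{m+1}\le\Sigma_m+C\mu(R_*)$. The sets $\Good(R)$ are pairwise disjoint, and
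\[
\theta(R)^p\mu(\High(R))\le A^{-1}\sum_{P\in\Next(R)}\theta(P)^p\mu(P).
\]
Multiplying \eqref{eq:hyp} by $\theta(R)^p$ and summing, we get $\Sigma_m\le\frac12\Sigma_{m+1}+C\mu(R_*)+\sum_Re(R)$. Absorb $\frac12\Sigma_m$ and let $m\to\infty$.
\end{proof}

\section{Small measure of cubes from $\LD(R)$}\label{sec:LD}
Fix a doubling cube $R$ and write $\theta=\theta(R)$. For $x\in S\in\LD(R)$ put $\rho(x)=\rho(S)$. Note that $S^+\in\Tree(R)$.

\begin{lemma}\label{lem:LD}
For $a\in(0,1)$ there is $c(a)>0$ with the following property. Let $V\in G(d,d-n)$ and $F\subset\bigcup_{S\in\LD(R)}S$. Suppose that whenever $x\in F\cap S$ with $S\in\LD(R)$ and $S^+\ne R$, we have
\begin{equation}\label{eq:LDhyp}
\mu\big(K(x,V,a,r)\setminus B(x,r/4)\big)\le c(a)\tau\theta r^n\qquad\text{for }\rho(x)\le r\le\rho(R)/2.
\end{equation}
Then $\mu(F)\lesssim_a\tau\mu(R)$.
\end{lemma}
\begin{proof}
As $R$ has boundedly many children, we may assume that $F$ lies in one of them. If that child belongs to $\LD(R)$, we are done. Otherwise \eqref{eq:LDhyp} holds on all of $F$, and $\diam F\le\rho(R)/4$.

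Going through the values of $\rho(x)$ in decreasing order, select a maximal set $Z\subset F$ whose distinct points satisfy $|x-y|\ge\max(\rho(x),\rho(y))$. The balls $B(x,\rho(x))$, $x\in Z$, cover $F$. By \eqref{eq:balls} and $(\LD)$, each has measure $\lesssim\tau\theta\rho(x)^n$. So it suffices to prove
\begin{equation}\label{eq:radii}
\sum_{x\in Z}\rho(x)^n\lesssim_a\ell(R)^n.
\end{equation}

Consider the $n$-dimensional balls $D_x=V^\perp\cap B(\pi_V^\perp(x),a\rho(x)/4)$. Suppose $D_x\cap D_y\neq\varnothing$ for distinct $x,y\in Z$ with $\rho(y)\le\rho(x)$, and put $t=|x-y|\ge\rho(x)$. Then $|\pi^\perp_V(x-y)|<at/2$, and therefore
\[
B(y,at/4)\subset K(x,V,a,2t)\setminus B(x,t/2).
\]
If $at/4\ge2\rho(y)/c_1$, then Lemma \ref{lem:basic}(iii) shows that this ball has measure $\gtrsim\tau\theta(at)^n$. For $c(a)$ small enough this contradicts \eqref{eq:LDhyp}. Hence
\[
\rho(y)\le\rho(x)\le|x-y|\lesssim_a\rho(y).
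\]
Thus the points $x\in Z$ for which $D_x$ contains a given point have comparable values of $\rho(x)$, and their mutual distances are comparable to these values. There are boundedly many of them. So the balls $D_x$ have bounded overlap, and \eqref{eq:radii} follows.
\end{proof}

\section{From cones to $\beta$ numbers}\label{sec:a}
In this section we prove Lemma \ref{lem:main}(a). Fix $\V$, take $\eta=1/2$, and let $\G$ be a finite $\alpha/4$-net in $G(d,d-n)$. Let $\nu_j(x)$ be the $j$-th term of the sum defining $\Nc_{\mu,p}(x,\V,\alpha,\ve_0,\infty)$.

\subsection{Stopping cubes}
Let $R$ be doubling and $\theta=\theta(R)$. For $x\in Q\subset R$ set
\[
N_R(x,Q)=\sum_{2\ell(Q)\le2^{-j}\le\rho(R)}\nu_j(x).
\]
We say that $x$ is \emph{calm in $Q$} if $N_R(x,Q)\le\sigma\theta^p$. The sum is empty if $Q=R$. We append one stopping condition, for bad cones:
\begin{itemize}
\item[$(\BC)$] no point of $Q$ is calm in $Q$.
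\end{itemize}

\begin{lemma}\label{lem:calm}
Let $\sigma=\sigma(\tau,\alpha,p)$ be small enough. If $Q\in\Tree(R)\setminus\{R\}$ and $x$ is calm in $Q$, then there is $V\in\G$ such that
\begin{equation}\label{eq:calm}
\mu(K(x,V,\alpha/2,r))\lesssim\ve_0\theta r^n\qquad\text{for }c_1\ell(Q)\le r\le\rho(R)/2.
\end{equation}
\end{lemma}
\begin{proof}
For the indices $j$ in $N_R(x,Q)$ we have $\tau\theta\lesssim\Theta_\mu(x,2^{-j})\lesssim\theta$, by Lemma \ref{lem:basic}. If $\sigma$ is small, calmness therefore forces all the indicators to vanish, and $\sum_j\omega_j(x)\le\alpha/4$. So $\mu(K_j(x))\lesssim\ve_0\theta2^{-jn}$, and a single $V\in\G$ satisfies $d(V,V_j(x))\le\alpha/2$ for all these $j$. In particular $K(x,V,\alpha/2,2^{-j})\subset K_j(x)$. Apply this with the smallest $2^{-j}\ge\max(r,2\ell(Q))$.
\end{proof}

\subsection{Packing}
Consider the points $x\in S\in\LD(R)$ that are calm in $S^+$. Split them according to the direction $V\in\G$ from Lemma \ref{lem:calm}, choosing $V$ arbitrarily if $S^+=R$. If $\ve_0$ is small compared to $\tau$, then Lemma \ref{lem:LD} applies to each class, with $a=\alpha/2$. We fix $\tau$ so that these points have total measure at most $\mu(R)/2$.

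Every other point of a cube $Q\in\LD(R)\cup\BC(R)$ satisfies $N_R(x,Q)>\sigma\theta^p$. Hence \eqref{eq:hyp} holds with
\[
e(R)=\frac2\sigma\sum_{Q\in\Stop(R)}\int_QN_R(x,Q)\,d\mu(x).
\]
For a fixed $x$, different cubes $R\in\Top(R_*)$ involve disjoint ranges of $j$. So Lemma \ref{lem:pack} gives
\begin{equation}\label{eq:packa}
\sum_{R\in\Top(R_*)}\theta(R)^p\mu(R)\lesssim\mu(R_*)+\int_{R_*}\Nc_{\mu,p}(x,\V,\alpha,\ve_0,\rho(R_*))\,d\mu
\end{equation}
for every doubling cube $R_*$.

\subsection{Construction of Lipschitz graphs}
Fix a doubling cube $R$ and an integer $m$. Let $\T$ be the finite family of cubes $Q\in\Tree(R)\setminus\{R\}$ with $J(Q)\le m$, and suppose it is not empty.

\begin{lemma}\label{lem:graphs}
If $\ve_0$ is small enough, there is a union $\Gamma$ of boundedly many $n$-dimensional Lipschitz graphs, with constants at most $4/\alpha$, such that $\dist(x_Q,\Gamma)\le33\alpha^{-1}\ell(Q)$ for all $Q\in\T$.
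\end{lemma}
\begin{proof}
In each $Q\in\T$ choose a calm point $z_Q$ and a direction $V(Q)$ as in Lemma \ref{lem:calm}. Divide $\T$ into boundedly many classes, according to $V(Q)$ and to the child of $R$ containing $Q$. Fix a class, with direction $V$. We claim that for $Q,P$ in this class
\begin{equation}\label{eq:key}
t:=|z_Q-z_P|\ge\frac{16}\alpha\big(\ell(Q)+\ell(P)\big)\quad\Longrightarrow\quad|\pi_V^\perp(z_Q-z_P)|\ge\frac{\alpha t}4 .
\end{equation}
Otherwise $B(z_P,\alpha t/8)\subset K(z_Q,V,\alpha/2,2t)$. This ball has measure $\gtrsim\tau\theta t^n$ by Lemma \ref{lem:basic}(iii). Since $2t\le\rho(R)/2$, this contradicts \eqref{eq:calm} if $\ve_0$ is small.

Now go through the class in order of increasing size. Keep $Q$ if the inequality on the left of \eqref{eq:key} holds for all previously kept $P$. By \eqref{eq:key} and Kirszbraun's theorem, the points $z_Q$ of the kept cubes lie on a $(4/\alpha)$-Lipschitz graph over $V^\perp$. For every $Q$ in the class, $z_Q$ is within $32\alpha^{-1}\ell(Q)$ of one of these points.
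\end{proof}
This fixes $\ve_0$. Neither $\tau$ nor $\ve_0$ depends on $p$.

\begin{lemma}\label{lem:betasum}
We have $\sum_{Q\in\Tree(R)}\beta(Q)^2\ell(Q)^n\lesssim\theta\ell(R)^n$.
\end{lemma}
\begin{proof}
The term $Q=R$ is harmless, so it suffices to bound the sum over $\T$ uniformly in $m$. Let $\varsigma=\Hn|_\Gamma$. The set $\Gamma$ is Ahlfors-David regular and has BPLG, with constants depending only on $n,d,\alpha$. By the geometric lemma of David and Semmes \cite{DS91,DS93},
\begin{equation}\label{eq:GL}
\int_B\int_0^{r(B)}\beta_\varsigma(z,r)^2\,\frac{dr}r\,d\varsigma(z)\lesssim r(B)^n\qquad\text{for all balls }B.
\end{equation}
Put $\lambda=66/\alpha$, and for $y\in2B_R$ let
\[
D(y)=\min_{Q\in\T}\big(|y-x_Q|+\ell(Q)\big),\qquad B_y=B(y,\lambda D(y)).
\]
Lemma \ref{lem:graphs} gives $\dist(y,\Gamma)\le\lambda D(y)/2$, so $\varsigma(B_y)\gtrsim D(y)^n$. By Lemma \ref{lem:basic}(ii),
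\begin{equation}\label{eq:compare}
\mu(5B_y\cap2B_R)\lesssim\theta D(y)^n\lesssim\theta\,\varsigma(B_y).
\end{equation}

Fix $Q\in\T$ and an $n$-plane $L$. For $y\in2B_Q$ we have $D(y)\le2\ell(Q)$, and so $B_y\subset B_Q^*:=B(x_Q,3\lambda\ell(Q))$. Let $h(y)=\inf_{z\in\Gamma\cap B_y}\dist(z,L)$, so that
\[
\dist(y,L)\le h(y)+\lambda D(y).
\]
Apply the $5r$-covering lemma to the balls $B_y$ with $y\in2B_Q$ and $h(y)>t$. By \eqref{eq:compare},
\[
\mu(\{y\in2B_Q:h(y)>t\})\lesssim\theta\,\varsigma(\{z\in B_Q^*:\dist(z,L)>t\}).
\]
Integrating against $t\,dt$ and minimizing over $L$, we get
\[
\beta(Q)^2\ell(Q)^n\lesssim\int_{2B_Q}\frac{D(y)^2}{\ell(Q)^2}\,d\mu(y)+\theta\int_{B_Q^*}\int_{6\lambda\ell(Q)}^{12\lambda\ell(Q)}\beta_\varsigma(z,r)^2\,\frac{dr}r\,d\varsigma(z).
\]
A given $y$ lies in boundedly many balls $2B_Q$ of each generation, and only when $\ell(Q)\ge D(y)/2$. So the first terms add up to $\lesssim\mu(2B_R)$. The second terms add up to $\lesssim\theta\ell(R)^n$, by bounded overlap and \eqref{eq:GL}.
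\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:main}(a)]
By Lemmas \ref{lem:betasum} and \ref{lem:basic}, and since $\beta(Q)^2\le\theta(Q)$, every doubling $R$ satisfies
\[
\sum_{Q\in\Tr(R)}\beta(Q)^2\theta(Q)^{p-1}\mu(Q)\lesssim\theta(R)^p\mu(R).
\]
Sum this over $R\in\Top(R_*)$, where $R_*$ runs over the maximal doubling cubes in $S$, and use \eqref{eq:packa}. The remaining cubes $Q\subset S$ are not doubling, and by \eqref{eq:drop} they contribute at most $\sum_Q\theta(Q)^p\mu(Q)\lesssim\mu(S)$.
\end{proof}

\section{From $\beta$ numbers to cones}\label{sec:b}
In this section we prove Lemma \ref{lem:main}(b). Put $\delta=(1-\alpha)/10$. Fix $\tau$ so small that the bound in Lemma \ref{lem:LD}, with $a=\alpha$, is at most $\mu(R)/2$. Let $\Lambda=C/\tau$ with a sufficiently large dimensional constant $C$; in particular $\Lambda\ge1000A_0$.

\subsection{Stopping cubes}
Let $R$ be doubling and $\theta=\theta(R)$. For $Q\subset R$ let $L_Q$ be a plane attaining the infimum in
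\[
b(Q)^2=\frac1{\theta\,\ell(Q)^{n+2}}\inf_L\int_{B(x_Q,\Lambda\ell(Q))\cap2B_R}\dist(y,L)^2\,d\mu(y).
\]
Let $V_R\in G(d,d-n)$ be orthogonal to $L_R$. We say that $Q$ is \emph{balanced} if for every affine $(n-1)$-plane $\Pi$
\[
\mu(\{y\in Q:\dist(y,\Pi)>\eta\ell(Q)\})\ge\mu(Q)/2 .
\]
After $(\HD)$ and $(\LD)$ we append, in this order, three stopping conditions:
\begin{itemize}[leftmargin=4em]
\item[$(\UB)$] $Q$ is doubling and not balanced;
\item[$(\BB)$] $b(Q)>\zeta$;
\item[$(\Turn)$] $\angle(L_Q,L_R)>\delta$.
\end{itemize}
Define
\begin{gather*}
\Sigma(R)=\theta\sum_{Q\in\Tree(R)\cup\BB(R)\cup\Turn(R)}b(Q)^2\ell(Q)^n,\\
w(Q)=\int_{2B_Q}\int_{2\Lambda\ell(Q)}^{4\Lambda\ell(Q)}\beta_\mu(x,r)^2\Theta_\mu(x,r)^{p-1}\,\frac{dr}r\,d\mu(x).
\end{gather*}
The balls $B(x,r)$ in the definition of $w(Q)$ contain $B(x_Q,\Lambda\ell(Q))$. The cubes in $\Sigma(R)$ have $\theta(Q)\ge\tau\theta$. Therefore they satisfy
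\begin{equation}\label{eq:w}
\theta^{p+1}b(Q)^2\ell(Q)^n\lesssim w(Q).
\end{equation}

\begin{lemma}\label{lem:UB}
If $\eta$ is small enough, then $\mu(Q\cap\High(R))\ge\mu(Q)/4$ for all $Q\in\UB(R)$.
\end{lemma}
\begin{proof}
At least half of the mass of $Q$ lies within $\eta\ell(Q)$ of some $(n-1)$-plane. Choose $k$ with $\eta\ell(Q)<\ell_k\le A_0\eta\ell(Q)$. That half is covered by $\lesssim\eta^{1-n}$ cubes $P\in\D_k$ contained in $Q$. Those with $\mu(P)\ge c\eta^{n-1}\mu(Q)$ carry at least $\mu(Q)/4$, if $c$ is a small dimensional constant. Each of them has $\theta(P)\gtrsim\theta(Q)/\eta\ge\tau\theta/\eta$.

Let $P'\subset Q$ be the smallest doubling cube containing such a $P$. By \eqref{eq:drop}, $\theta(P')\gtrsim\theta(P)$, so $\theta(P')>A\theta$ for small $\eta$. Thus $P'$ lies in a cube of $\Next(R)$. That cube has size greater than $\eta\ell(Q)$, so it is part of $\High(R)$.
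\end{proof}
This fixes $\eta$. In the rest of the section, all constants are independent of $\zeta$ until $\zeta$ is fixed.

\begin{lemma}\label{lem:cones}
Each $Q\in\Tree(R)$ has a Borel subset $X_Q$ with $\mu(X_Q)\lesssim\theta b(Q)^2\ell(Q)^n$, such that for $x\in Q\setminus X_Q$ and $c_1\ell(Q)\le r\le\min(2\ell(Q),\rho(R))$
\[
\mu\big(K(x,V_R,\alpha,r)\setminus B(x,r/4)\big)\lesssim\theta b(Q)^2r^n.
\]
\end{lemma}
\begin{proof}
Let $c_2=c_1(1-\alpha)/16$ and $X_Q=\{x\in Q:\dist(x,L_Q)>c_2\ell(Q)\}$. Take $x\in Q\setminus X_Q$ and $y\in K(x,V_R,\alpha,r)\setminus B(x,r/4)$. Since $\angle(L_Q,L_R)\le\delta$, the component of $y-x$ normal to $L_Q$ has length at least $(1-\alpha-\delta)|y-x|\ge2c_2\ell(Q)$. Hence $\dist(y,L_Q)\ge c_2\ell(Q)$. Also $y\in B(x_Q,\Lambda\ell(Q))\cap2B_R$. Both estimates now follow from Chebyshev's inequality.
\end{proof}

Let $x\in S\in\LD(R)$ and $\rho(x)\le r\le\rho(R)/2$. The smallest proper ancestor $Q$ of $S$ with $r\le2\ell(Q)$ belongs to $\Tree(R)$ and has $r\ge c_1\ell(Q)$ and $b(Q)\le\zeta$. So, for small $\zeta$, Lemma \ref{lem:LD} applies to the part of $\bigcup_{S\in\LD(R)}S$ outside all the sets $X_Q$. Moreover, $\mu(Q)\lesssim\theta\ell(Q)^n$ and $b(Q)>\zeta$ for $Q\in\BB(R)$. We conclude that
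\begin{equation}\label{eq:LDBB}
\sum_{Q\in\LD(R)\cup\BB(R)}\mu(Q)\le\frac{\mu(R)}2+C\zeta^{-2}\Sigma(R).
\end{equation}

\subsection{Small measure of cubes from $\Turn(R)$}
Let $\T=\Tree(R)\cup\Turn(R)$. This family contains all ancestors in $R$ of its members. Each $Q\in\T$ has $b(Q)\le\zeta$ and $\theta(Q)\ge\tau\theta$, and is balanced if it is doubling.

\begin{lemma}\label{lem:coh}
Let $Q,P\in\T$ satisfy $J(P)\in\{J(Q)-1,J(Q)\}$ and $|x_Q-x_P|\le300\ell(P)$. Put $b=b(Q)+b(P)$. Then $\angle(L_Q,L_P)\lesssim b$, and some point of $B(x_Q,\Lambda\ell(Q))$ is within $Cb\ell(Q)$ of both planes.
\end{lemma}
\begin{proof}
Let $Q'\in\T$ be the smallest doubling cube containing $Q$. By \eqref{eq:drop}, $\ell(Q')/\ell(Q)$ is at most a dimensional multiple of $1/\tau$. By the choice of $\Lambda$, the cube $Q'$ lies in the balls defining both $b(Q)$ and $b(P)$. Also $\mu(Q')\gtrsim\theta\ell(Q)^n$. By Chebyshev's inequality, at least $3/4$ of the mass of $Q'$ lies within $Cb\ell(Q)$ of both planes.

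Since $Q'$ is balanced, we can pick points $y_0,\dots,y_n$ in this part of $Q'$, one after another, each at distance greater than $\eta\ell(Q')$ from the affine span of the previous ones. The vectors $(y_i-y_0)/\ell(Q)$, $1\le i\le n$, form a uniformly well-conditioned basis of their span. Each is within $Cb$ of the linear subspaces parallel to $L_Q$ and to $L_P$. The bound on the angle follows.
\end{proof}

Applying this with $P=Q^+$ shows that $\angle(L_Q,L_R)\le2\delta\le1/5$ for all $Q\in\T$, if $\zeta$ is small. Identify $V_R^\perp$ with $\R^n$ and write $\pi=\pi_{V_R}^\perp$. Each $L_Q$, $Q\in\T$, is the graph of an affine map $a_Q:\R^n\to V_R$ with $\|\nabla a_Q\|\le1$. The map $a_R$ is constant, and $\|\nabla a_Q\|\ge\delta$ for $Q\in\Turn(R)$.

\begin{lemma}\label{lem:proj}
If $\zeta$ is small enough, then for $x\in Q\in\T$ and $y\in P\in\T$
\[
|x-y|\le2|\pi(x)-\pi(y)|+100(\ell(Q)+\ell(P)).
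\]
\end{lemma}
\begin{proof}
We may assume that $t=|x-y|>100(\ell(Q)+\ell(P))$. Choose $k$ with $\ell_k\le t/100<\ell_{k-1}$, and let $Q',P'\in\T\cap\D_k$ contain $Q$ and $P$. The balls $2B_{Q'}$ and $2B_{P'}$ lie in $B(x_{Q'},\Lambda\ell_k)\cap2B_R$, and each has measure at least $\tau\theta\ell_k^n$. As $b(Q')\le\zeta$, each contains a point within $\ell_k$ of $L_{Q'}$. So $x$ and $y$ are within $3\ell_k$ of $L_{Q'}$, and
\[
|\pi_{V_R}(x-y)|\le6\ell_k+2\delta t\le t/2.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:turn}
If $\zeta$ is small enough, then $\sum_{Q\in\Turn(R)}\mu(Q)\lesssim\Sigma(R)$.
\end{lemma}
\begin{proof}
We may assume $\T\ne\varnothing$. Let $k_0=J(R)$, $\T_k=\T\cap\D_k$ and $z_Q=\pi(x_Q)$. By Lemma \ref{lem:proj}, the balls $B(z_Q,3\ell_k)\subset\R^n$, $Q\in\T_k$, have bounded overlap. Fix a smooth $\varphi$ with $\one_{B(0,2)}\le\varphi\le\one_{B(0,3)}$. Enumerate $\T_k=\{Q_1,Q_2,\dots\}$ and put
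\[
\varphi_{Q_i}(z)=\varphi\Big(\frac{z-z_{Q_i}}{\ell_k}\Big)\prod_{h<i}\Big(1-\varphi\Big(\frac{z-z_{Q_h}}{\ell_k}\Big)\Big).
\]
Then $|\nabla^i\varphi_Q|\lesssim\ell_k^{-i}$ for $i\le2$, and $\sum_{Q\in\T_k}\varphi_Q=1$ on $U_k=\bigcup_{Q\in\T_k}B(z_Q,2\ell_k)$. For $k>k_0$ and $Q\in\T_k$, the support of $\varphi_Q$ lies in $U_{k-1}$. Define
\[
F_{k_0}=a_R,\qquad F_k=F_{k-1}+G_k,\qquad G_k=\sum_{Q\in\T_k}\varphi_Q\,(a_Q-F_{k-1}).
\]
Then $F_k=\sum_{Q\in\T_k}\varphi_Qa_Q$ on $U_k$, and consequently
\[
G_k=\sum_{Q\in\T_k}\sum_{P\in\T_{k-1}}\varphi_Q\varphi_P\,(a_Q-a_P).
\]

If $\varphi_Q\varphi_P\not\equiv0$, then $|x_Q-x_P|\le300\ell(P)$ by Lemma \ref{lem:proj}. Lemma \ref{lem:coh} then gives
\[
|a_Q-a_P|+\ell_k\|\nabla a_Q-\nabla a_P\|\lesssim(b(Q)+b(P))\ell_k\qquad\text{on }\supp\varphi_Q.
\]
Writing $s_k^2=\sum_{Q\in\T_{k-1}\cup\T_k}b(Q)^2\ell(Q)^n$, we obtain
\[
\|G_k\|_\infty\lesssim\zeta\ell_k,\qquad\|\nabla^iG_k\|_2\lesssim\ell_k^{1-i}s_k\quad(i=0,1,2).
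\]
For $k\le l$, integration by parts gives
\[
|\langle\nabla G_k,\nabla G_l\rangle|\le\|\Delta G_k\|_2\|G_l\|_2\lesssim A_0^{k-l}s_ks_l.
\]
Hence, for every $m$,
\begin{equation}\label{eq:energy}
\|\nabla F_m\|_2^2\lesssim\sum_ks_k^2\lesssim\Sigma(R)/\theta .
\end{equation}

Let $Q\in\Turn(R)$ with $k=J(Q)\le m$, and let $D_Q=B(z_Q,\ell_k)\subset U_k$. On $D_Q$ we have $|F_k-a_Q|\lesssim\zeta\ell_k$, by Lemmas \ref{lem:coh} and \ref{lem:proj}. We also have $|F_m-F_k|\lesssim\zeta\ell_k$. Since $\|\nabla a_Q\|\ge\delta$, Poincar\'e's inequality yields, for $\zeta$ small,
\begin{equation}\label{eq:poinc}
\int_{D_Q}|\nabla F_m|^2\gtrsim\ell(Q)^n.
\end{equation}
Among these cubes select a family $\mathcal F$ with disjoint balls $D_P$, such that every $D_Q$ meets some $D_P$ with $P\in\mathcal F$ and $\ell(P)\ge\ell(Q)$. By Lemma \ref{lem:proj}, $Q\subset B(x_P,300\ell(P))$. So Lemma \ref{lem:basic}(ii), \eqref{eq:poinc} and \eqref{eq:energy} give
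\[
\sum_{Q\in\Turn(R),\,J(Q)\le m}\mu(Q)\lesssim\theta\sum_{P\in\mathcal F}\ell(P)^n\lesssim\theta\|\nabla F_m\|_2^2\lesssim\Sigma(R).
\]
Let $m\to\infty$.
\end{proof}

\subsection{Construction of the direction field}
We now fix $\zeta$. Lemma \ref{lem:UB}, \eqref{eq:LDBB} and Lemma \ref{lem:turn} show that
\[
\mu(R)\le8\mu(\High(R))+2\mu(\Good(R))+C\Sigma(R).
\]
By \eqref{eq:w}, this is \eqref{eq:hyp} with $e(R)=C\sum_{Q\in\Tr(R)}w(Q)$. Put $\Top=\Top(R_0)$. Applying Lemma \ref{lem:pack} to the maximal cubes of $\Top$ inside an arbitrary cube $S$, we get
\begin{equation}\label{eq:packb}
\sum_{R\in\Top,\,R\subset S}\theta(R)^p\mu(R)\lesssim\mu(S)+\sum_{Q\subset S}w(Q).
\end{equation}

For $x\in\supp\mu$ and $2^{-j}\le\rho(R_0)$, let $Q_j(x)$ be the cube $Q\ni x$ with $\rho(Q)/A_0<2^{-j}\le\rho(Q)$. Set
\[
V_j(x)=V_R,\qquad\text{where $R\in\Top$ is determined by }Q_j(x)\in\Tr(R).
\]
In all other cases set $V_j(x)=V_{R_0}$. Each cube corresponds to boundedly many $j$, and $\Theta_\mu(x,2^{-j})\lesssim\theta(Q_j(x))$.

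\begin{proof}[Proof of Lemma \ref{lem:main}(b)]
Let $e_j(x)$ be the $j$-th term of $\E_{\mu,p}$, with $\one_{\{V_j\ne V_{j+1}\}}$ in place of $\omega_j$. Fix $R\in\Top$ and $P\in\Tr(R)$. For $x\in P$ let $I(x)$ be the interval of indices $j$ such that $Q_j(x)\subset P$ and $Q_j(x)\in\Tr(R)$. We claim that
\begin{equation}\label{eq:onetree}
\int_P\sum_{j\in I(x)}e_j(x)\,d\mu(x)\lesssim\theta(R)^p\mu(P)+\sum_{Q\in\Tr(R),\,Q\subset P}w(Q).
\end{equation}
The direction can change only after the last index of $I(x)$, at a cost $\lesssim\theta(R)^p$. For $j\in I(x)$ put
\[
u_j(x)=2^{jn}\mu\big(K(x,V_R,\alpha,2^{-j})\setminus B(x,2^{-j-1})\big)\lesssim\theta(Q_j(x))\lesssim\theta(R).
\]
Decompose the cone into annuli, and let $j_*=\sup I(x)\le\infty$. Then
\[
2^{jn}\mu(K_j(x))\lesssim\sum_{i\in I(x),\,i\ge j}2^{-n(i-j)}u_i(x)+2^{-n(j_*-j)}\theta(R).
\]
By Young's inequality,
\[
\sum_{j\in I(x)}e_j(x)\lesssim\theta(R)^p+\sum_{j\in I(x)}u_j(x)^p.
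\]
The indices with $Q_j(x)\notin\Tree(R)$ contribute $\lesssim\theta(R)^p$, by Lemma \ref{lem:basic}(iv). If $j$ corresponds to $Q\in\Tree(R)$, we apply Lemma \ref{lem:cones} on $Q\setminus X_Q$ and the bound $u_j\lesssim\theta(R)$ on $X_Q$. Since $b(Q)\le1$ and $p\ge1$, this gives
\[
\int_Qu_j^p\,d\mu\lesssim\theta(R)^{p+1}b(Q)^2\ell(Q)^n\lesssim w(Q).
\]
So \eqref{eq:onetree} holds.

Given $S$, apply \eqref{eq:onetree} with $P=S$ and the cube $R\in\Top$ for which $S\in\Tr(R)$. Apply it also with $P=R$, for all $R\in\Top$ with $R\subsetneq S$. Adding up and using \eqref{eq:packb},
\[
\int_S\sum_{2^{-j}\le\rho(S)}e_j\,d\mu\lesssim\mu(S)+\sum_{Q\subset S}w(Q)\lesssim\mu(S)+\int_{2B_S}\W_{\mu,p}(x,4\Lambda\ell(S))\,d\mu.\qedhere
\]
\end{proof}

\section{Application to singular integral operators and capacities}\label{sec:appl}
We drop the normalization of Section \ref{sec:prelim}. We will use the following known results, for finite measures satisfying \eqref{eq:growth}.
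\begin{enumerate}[label=(K\arabic*)]
\item If $\W_{\nu,2}(x,\infty)\le M$ for $\nu$-a.e.\ $x$, then $T_\nu$ is bounded for every $k\in\mathcal K^n$, with norm depending only on $n,d,C_1,M,C_k$ \cite{GS}. It follows that the maximal operator $T_*$ maps finite measures to $L^{1,\infty}(\nu)$, with the same dependence \cite[Theorem 2.21]{Tol14}.
\item If $T_\mu$ is bounded for all $k\in\mathcal K^n$, then there is $M$ such that $\int_Q\W_{\mu|_Q,2}(x,\infty)\,d\mu\le M\mu(Q)$ for all Euclidean cubes $Q$ \cite{JNT}. If $d=n+1$, the boundedness of the Riesz transform suffices for this \cite{DT}.
\item (Good lambda method, \cite[Theorem 2.22]{Tol14}.) There are dimensional constants $b_0,c_0$ with the following property. Call a Euclidean cube $Q$ \emph{regular} if $\mu(2Q)\le b_0\mu(Q)$ and
\[
\mu(\{x\in2Q:\dist(x,\partial Q)\le t\ell(Q)\})\le c_0t\mu(2Q)\qquad\text{for all }t>0.
\]
Suppose that every regular $Q$ contains a set $G$ with $\mu(G)\gtrsim\mu(Q)$ such that $T_*$ maps finite measures to $L^{1,\infty}(\mu|_G)$, with constants independent of $Q$. Then $T_\mu$ is bounded.
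\item For compact $E\subset\R^{n+1}$ we have $\kappa(E)\approx\sup\mu(E)$, where $\mu$ ranges over the measures on $E$ with $\sup_r\Theta_\mu(x,r)\le1$ and $\W_{\mu,2}(x,\infty)\le1$ for all $x\in E$ \cite{DT}. In the plane the same holds for $\gamma$ \cite{AT}.
\end{enumerate}

Each dyadic range of scales contributes $\lesssim C_1^p$ to $\W_{\mu,p}$, $\E_{\mu,p}$ and $\Nc_{\mu,p}$. Covering a ball by boundedly many smaller ones, we see that in the Carleson condition for these functions $\mu(2B)$ may be replaced by $\mu(\lambda B)$, for any fixed $\lambda>1$. Hence Theorem \ref{thm:main} shows that, for each $p$ and $\alpha$,
\begin{equation}\label{eq:equiv}
\begin{aligned}
\W_{\mu,p}\text{ is Carleson}&\iff\E_{\mu,p}\text{ is Carleson for some }\V\\
&\iff\Nc_{\mu,p},\text{ with }\ve=\ve_0(\alpha),\text{ is Carleson for some }\V.
\end{aligned}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:SIO}]
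By \eqref{eq:equiv}, (ii) and (iii) are both equivalent to $\W_{\mu,2}$ being Carleson. For $x\in B$, the value $\W_{\mu,2}(x,r(B))$ depends only on $\mu|_{2B}$. So (K2), applied to a cube circumscribing $2B$, shows that (i) implies (ii). When $d=n+1$, the boundedness of the Riesz transform implies (ii) in the same way, and it is a special case of (i). Chebyshev's inequality gives (ii)$\Rightarrow$(iv).

Assume (iv), and let $Q$ be a regular cube with $\mu(Q)>0$. With $t=(2b_0c_0)^{-1}$, at least half of $\mu(Q)$ lies farther than $t\ell(Q)$ from $\partial Q$. Cover that part of $\supp\mu$ by boundedly many balls centered on it, of radius $\frac12\min(t\ell(Q),\diam(\supp\mu))$. One of them, $B$, satisfies $2B\subset Q$ and $\mu(B)\gtrsim\mu(Q)\ge\mu(2B)$.

Take $G\subset B$ and $\V_B$ from (iv), and put $\nu=\mu|_G$. Redefine $\V_B$ at the scales larger than $r(B)$ to be equal to its value at the largest dyadic scale not exceeding $r(B)$. Conical energy is monotone in the measure, and $\nu(\R^d)\le C_1r(B)^n$. Therefore $\E_{\nu,2}(x,\V_B,\alpha,\infty)\lesssim M+C_1^2$ on $G$. By Theorem \ref{thm:main}(a),
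\[
\int\W_{\nu,2}(x,\infty)\,d\nu\lesssim(M+C_1^2)\,\nu(G).
\]
So there is $G'\subset G$ with $\mu(G')\ge\mu(G)/2$ on which $\W_{\mu|_{G'},2}(x,\infty)\lesssim M+C_1^2$. Now (K1), applied to $\mu|_{G'}$, and (K3) give (i).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cap}]
Let $\mu$ be admissible in the corollary. Since $\Nc_{\mu,2}$ is non-increasing in $\ve$, Theorem \ref{thm:main}(a) gives $\int\W_{\mu,2}(x,\infty)\,d\mu\lesssim\mu(E)$. So $\W_{\mu,2}(x,\infty)\lesssim1$ on a compact set $F\subset E$ with $\mu(F)\ge\mu(E)/2$. Applying (K4) to $F$ and a small multiple of $\mu|_F$, we get $\kappa(E)\ge\kappa(F)\gtrsim\mu(E)$.

Conversely, let $\mu$ be admissible in (K4). It satisfies \eqref{eq:growth} with $C_1=2^n$. Theorem \ref{thm:main}(b) provides a field with
\[
\int\Nc_{\mu,2}\,d\mu\le\ve^{-2}\int\E_{\mu,2}\,d\mu\lesssim_\ve\mu(E).
\]
A small multiple of $\mu$ is then admissible in the corollary. The proof for $\gamma$ is the same.

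For the last assertion, use Theorem \ref{thm:main}(b) with aperture $0.99$ and with the indicator in place of $\omega_j$. Replace each $V_j(x)$ by a nearest coordinate axis $V_j'(x)$, breaking ties in a fixed way. Since $\sin75^\circ<0.99$, we have $K(x,V'_j(x),1/2,r)\subset K(x,V_j(x),0.99,r)$. Moreover, $V'_j$ changes only when $V_j$ does.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:UR}]
We have $\Theta_\mu(x,r)\approx1$ for $x\in E$ and $r<\diam E$, and the larger scales contribute a bounded amount. So $\W_{\mu,p}$ is Carleson if and only if $\beta_\mu(x,r)^2\,\frac{dr}r\,d\mu(x)$ is a Carleson measure on $E\times(0,\diam E)$. By \cite{DS91}, this is equivalent to uniform rectifiability. Now apply \eqref{eq:equiv}.
\end{proof}

\begin{thebibliography}{CDD26}
\bibitem[AT15]{AT} J.~Azzam and X.~Tolsa. Characterization of $n$-rectifiability in terms of Jones' square function: Part II. \emph{Geom. Funct. Anal.}, 25(5):1371--1412, 2015.
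\bibitem[CDD26]{CDD} A.~Chang, D.~D\k{a}browski, and G.~Del Nin. Favard length of non-homogeneous random disc-like Cantor sets. Preprint, 2026, arXiv:2609.33557.
\bibitem[CT20]{CT} A.~Chang and X.~Tolsa. Analytic capacity and projections. \emph{J. Eur. Math. Soc.}, 22(12):4121--4159, 2020.
\bibitem[D\k{a}b22]{Dab} D.~D\k{a}browski. Cones, rectifiability, and singular integral operators. \emph{Rev. Mat. Iberoam.}, 38(4):1287--1334, 2022.
\bibitem[D\k{a}b24]{Dab24} D.~D\k{a}browski. Favard length and quantitative rectifiability. Preprint, 2024, arXiv:2408.03919.
\bibitem[D\k{a}T24]{DT} D.~D\k{a}browski and X.~Tolsa. The measures with $L^2$-bounded Riesz transform and the Painlev\'e problem for Lipschitz harmonic functions. Preprint, 2024, arXiv:2402.08615.
\bibitem[DM00]{DM} G.~David and P.~Mattila. Removable sets for Lipschitz harmonic functions in the plane. \emph{Rev. Mat. Iberoam.}, 16(1):137--215, 2000.
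\bibitem[DS91]{DS91} G.~David and S.~Semmes. Singular integrals and rectifiable sets in $\R^n$: Au-del\`a des graphes lipschitziens. \emph{Ast\'erisque}, 193, 1991.
\bibitem[DS93]{DS93} G.~David and S.~Semmes. \emph{Analysis of and on Uniformly Rectifiable Sets}. Math. Surveys Monogr. 38, Amer. Math. Soc., 1993.
\bibitem[DT12]{DaTo} G.~David and T.~Toro. Reifenberg parameterizations for sets with holes. \emph{Mem. Amer. Math. Soc.}, 215(1012), 2012.
\bibitem[Fed47]{Fed} H.~Federer. The $(\varphi,k)$ rectifiable subsets of $n$ space. \emph{Trans. Amer. Math. Soc.}, 62(1):114--192, 1947.
\bibitem[GS19]{GS} D.~Girela-Sarri\'on. Geometric conditions for the $L^2$-boundedness of singular integral operators with odd kernels with respect to measures with polynomial growth in $\R^d$. \emph{J. Anal. Math.}, 137(1):339--372, 2019.
\bibitem[JNT18]{JNT} B.~Jaye, F.~Nazarov, and X.~Tolsa. The measures with an associated square function operator bounded in $L^2$. \emph{Adv. Math.}, 339:60--112, 2018.
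\bibitem[L\'eg99]{Leg} J.~C.~L\'eger. Menger curvature and rectifiability. \emph{Ann. of Math.}, 149(3):831--869, 1999.
\bibitem[Mat96]{Mat} P.~Mattila. On the analytic capacity and curvature of some Cantor sets with non-$\sigma$-finite length. \emph{Publ. Mat.}, 40(1):195--204, 1996.
\bibitem[Tol03]{Tol03} X.~Tolsa. Painlev\'e's problem and the semiadditivity of analytic capacity. \emph{Acta Math.}, 190(1):105--149, 2003.
\bibitem[Tol05]{Tol05} X.~Tolsa. Bilipschitz maps, analytic capacity, and the Cauchy integral. \emph{Ann. of Math.}, 162(3):1243--1304, 2005.
\bibitem[Tol14]{Tol14} X.~Tolsa. \emph{Analytic capacity, the Cauchy transform, and non-homogeneous Calder\'on-Zygmund theory}. Progr. Math. 307, Birkh\"auser, 2014.
\end{thebibliography}
\end{document}
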